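\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Nm}{\operatorname{N}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Quartic fields and universal forms]{Quartic fields and universal quadratic forms in twelve variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Infinitely many real quadratic fields have a universal quadratic form in eight variables, and eight is optimal. We study the same problem in degree four. We prove that only finitely many totally real quartic fields have a universal lattice of rank at most $11$ over the ring of integers, while infinitely many contain an order with a universal diagonal form in $12$ variables. For each real quadratic field $K$ of narrow class number one, we determine the least rank that occurs for infinitely many quadratic $\OO_K$-orders of odd index. Whether infinitely many of our orders are maximal is left open.
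\end{abstract}

\maketitle

\section{Introduction}

A totally positive definite quadratic form over a totally real order is called universal if it represents every totally positive element of the order. The sum of four squares is universal over $\Z$, and Maass \cite{Maass} showed that the sum of three squares is universal over $\Z[\frac{1+\sqrt5}2]$. Every totally real ring of integers has a universal form \cite{HKK}, but the number of variables needed is unbounded already in degree two \cite{BK}. It is therefore natural to ask which ranks occur infinitely often in a given degree.

In degree two the threshold is known. Kim \cite{Kim} constructed universal forms in eight variables over $\Q(\sqrt{n^2-1})$ for squarefree $n^2-1$. Kim, Kim and Park \cite{KKP} proved that seven variables suffice for only finitely many real quadratic fields. In any fixed degree, Kala and Yatsyna \cite{KY} proved that only finitely many fields have a universal ternary form, as a conjecture of Kitaoka predicts. In the other direction, Kala and Man \cite{KM} obtained upper bounds logarithmic in the discriminant for a family of biquadratic fields containing $\sqrt5$. This is the closest earlier construction that we know of. The survey \cite{Kala} gives more of the history.

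For a totally real order $\OO$, let $m(\OO)$ be the least rank of a universal $\OO$-lattice. We allow lattices that are neither free nor classical, so our lower bounds apply to all the usual notions of universal form. Our first result concerns all quartic fields.

\begin{theorem}\label{theo:Quartic}
(1) \quad Only finitely many totally real quartic fields $F$ satisfy $m(\OO_F)\le 11$.

(2) \quad Infinitely many totally real quartic fields contain an order over which a diagonal form in $12$ variables is universal.
\end{theorem}

Over a fixed quadratic field we can prove both bounds for one class of orders, and they match. By the index of an order we mean its index in the maximal order.

\begin{theorem}\label{theo:Relative}
Let $K$ be a real quadratic field of narrow class number one. Consider the orders $\OO\supset\OO_K$ of odd index in totally real quadratic extensions of $K$.
\begin{enumerate}
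\item Only finitely many of them satisfy $m(\OO)<4\,m(\OO_K)$.
\item Infinitely many of them, lying in pairwise non-isomorphic fields, satisfy $m(\OO)=4\,m(\OO_K)$.
\end{enumerate}
\end{theorem}

Thus the number $12=4\cdot 3$ plays the role that $8=2\cdot4$ plays in degree two.

We do not prove that infinitely many quartic \emph{rings of integers} have universal forms of bounded rank. Our orders are explicit, and such an order is maximal whenever its relative discriminant is squarefree. These discriminants are exponential in the parameters, and we cannot show that infinitely many are squarefree. The optimality of Theorem \ref{theo:Quartic}(1) for maximal orders is therefore conditional; see Corollary \ref{cor:Maximal}. The two theorems above are unconditional.

Section \ref{sect:Review} fixes notation and recalls the tools that we need. Section \ref{sect:Orders} constructs the orders and their universal forms. In Section \ref{sect:Maps} we attach a limiting quadratic map to a sequence of universal lattices and study its structure. Section \ref{sect:Proof} deduces the lower bounds and ends with a discussion of maximal orders.

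\section{Universal lattices}\label{sect:Review}

Let $\OO$ be an order in a totally real field $F$, and let $\OO^+$ be its set of totally positive elements. We write $\Nm$ for the absolute norm. Note that $\Nm\alpha/\alpha\in\OO$ for every nonzero $\alpha\in\OO$.

An $\OO$-lattice is a finitely generated $\OO$-module $L$ spanning a totally positive definite quadratic space $(V,Q)$ over $F$. Its rank is $\dim_FV$. It is \emph{universal} if $Q(L)=\OO^+\cup\{0\}$. We put $B(v,w)=Q(v+w)-Q(v)-Q(w)$. For every real embedding $\sigma$ one has
\begin{equation}\label{eq:CS}
\sigma(B(v,w))^2\le 4\,\sigma(Q(v))\,\sigma(Q(w)).
\end{equation}

The next lemma is a weak form of the familiar finiteness theorems for universality (compare \cite{KKO}).

\begin{lemma}\label{lem:Test}
Let $K$ be a totally real field, $\mathfrak a$ a fractional ideal of $K$, and $s\ge1$. Suppose that no $\OO_K$-lattice of rank less than $s$ with values in $\mathfrak a$ represents all of $\OO_K^+$. Then there is a finite set $\mathcal A\subset\OO_K^+$ such that no such lattice represents all of $\mathcal A$. The hypothesis always holds for $s=3$.
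\end{lemma}

\begin{proof}
Enumerate $\OO_K^+$ as $a_1,a_2,\dots$. Suppose that for each $n$ some such lattice contains $v_1,\dots,v_n$ with $Q(v_j)=a_j$. By \eqref{eq:CS}, each entry $B(v_j,v_k)\in\mathfrak a$ has only finitely many possible values. A diagonal argument gives an infinite Gram matrix that is totally positive semidefinite of rank less than $s$. It defines vectors $v_1,v_2,\dots$ spanning a definite $K$-space of dimension less than $s$.

The $\OO_K$-module generated by these vectors has values in $\mathfrak a$. It pairs into $\mathfrak a$ with a basis chosen among them, so it is finitely generated. It represents all of $\OO_K^+$, which is a contradiction.

Finally, a definite space of dimension at most two that represents $1$ is contained in the norm form of a totally imaginary quadratic extension of $K$. It therefore represents no element having valuation one at an inert prime.
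\end{proof}

We use Mahler's criterion: a set of lattices in $\R^4$ is relatively compact if the covolumes are bounded above and the lengths of nonzero vectors are bounded below.

We also use a theorem of McMullen \cite[Theorem 1.3]{McMullen}: if the orbit of a unimodular lattice under the positive diagonal subgroup of $\mathrm{SL}_d(\R)$ has compact closure, then that closure contains a well-rounded lattice. The well-rounded unimodular lattices form a compact set. The orbit attached to a totally real ring of integers is compact by Dirichlet's unit theorem. This gives the following statement.

\begin{proposition}\label{prop:McMullen}
There is a compact set $\mathcal C$ of lattices in $\R^4$ with the following property. For every totally real quartic field $F$, with embeddings $\sigma_1,\dots,\sigma_4$, there are $a_1,\dots,a_4>0$ such that $\{(a_k\sigma_k(x))_k:x\in\OO_F\}\in\mathcal C$.
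\end{proposition}

\section{Quartic orders generated by exceptional units}\label{sect:Orders}

Let $K$ be a real quadratic field of narrow class number one, with embeddings $\tau_1,\tau_2$. Its fundamental unit $u$ has norm $-1$. We normalize it so that $\tau_1(u)\ge\frac{1+\sqrt5}2$, and then $\tau_2(u)=-1/\tau_1(u)$. For integers $a,b\ge2$ put
\begin{equation}\label{eq:Family}
\begin{gathered}
\eta=u^{2a},\qquad \eta'=u^{-2b},\qquad f(X)=X^2-(1+\eta-\eta')X+\eta,\\
\delta_{a,b}=(1+\eta-\eta')^2-4\eta .
\end{gathered}
\end{equation}
Let $\eps$ be a root of $f$, and let $\OO_{a,b}=\OO_K[\eps]$. Since $f(0)=\eta$ and $f(1)=\eta'$, both $\eps$ and $\eps-1$ are units.

At either embedding, write $x$ and $y$ for the positive square roots of the images of $\eta$ and $\eta'$. Then $|x-y|>1$, and the image of $\delta_{a,b}$ is
$$
((x+y)^2-1)((x-y)^2-1)>0.
$$
So $f$ has distinct real roots at both embeddings. At $\tau_1$ their sum exceeds $2$ and $f(1)>0$. At $\tau_2$ their sum is negative and $f(0)>0$. We may thus label the roots so that
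$$
\eps_1>\eps_2>1\quad\text{at }\tau_1,\qquad \eps_3<\eps_4<0\quad\text{at }\tau_2.
$$
Define
$$
v=\Bigl(\log\frac{\eps_1}{\eps_2},\ \log\frac{\eps_3}{\eps_4}\Bigr),\qquad
w=\Bigl(\log\frac{\eps_1-1}{\eps_2-1},\ \log\frac{\eps_3-1}{\eps_4-1}\Bigr).
$$
The positions of the roots give
\begin{equation}\label{eq:Ineq}
0<v_1<w_1,\qquad 0<w_2<v_2.
\end{equation}
In particular, $v$ and $w$ form a basis of $\R^2$.

\begin{lemma}\label{lem:Family}
The orders $\OO_{a,b}$ have the following properties.
\begin{enumerate}
\item $F_{a,b}=K(\eps)$ is a totally real quartic field.
\item A given field is isomorphic to $F_{a,b}$ for only finitely many pairs $(a,b)$.
\item If $u^a\equiv1\pmod2$, then $\OO_{a,b}$ has odd index.
\item If the ideal $\delta_{a,b}\OO_K$ is squarefree, then $\OO_{a,b}$ is maximal.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the roots $\eps,\eps^*$ of $f$ lie in $K$. Then $\eps/\eps^*$ and $(\eps-1)/(\eps^*-1)$ are units of $K$, so $v_1=v_2$ and $w_1=w_2$. This contradicts \eqref{eq:Ineq} and proves (1).

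By Siegel's theorem on the unit equation, a number field contains only finitely many $\eps$ for which $\eps$ and $1-\eps$ are both units. Their norms to $K$ determine $(a,b)$, and (2) follows.

The discriminant of $\OO_{a,b}$ over $\OO_K$ is $\delta_{a,b}$. It equals the relative discriminant of the field times the square of the index ideal, which gives (4). Under the hypothesis of (3) we have $\delta_{a,b}\equiv\eta'^2\pmod 2$, so $\delta_{a,b}$ is prime to $2$.
\end{proof}

Kim's forms \cite{Kim} rest on writing totally positive elements as nonnegative integral combinations of two consecutive units. Here the coefficients lie in $\OO_K$ and must be nonnegative at two places at once. The following observation makes this possible. For $p,p'\in\R^2$, let $[p,p']$ be the closed rectangle with sides parallel to the axes and opposite corners $p$ and $p'$.

\begin{lemma}\label{lem:Triangle}
A nondegenerate triangle with vertices $p_1,p_2,p_3$ is contained in $[p_1,p_2]\cup[p_2,p_3]\cup[p_1,p_3]$.
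\end{lemma}

\begin{proof}
The union is closed, so it is enough to treat a point $p$ of the triangle that shares no coordinate with a vertex. The vertices then lie in the four open quadrants centred at $p$. If no two lay in opposite quadrants, all three would lie in two adjacent quadrants. They would then lie in an open half-plane with $p$ on its boundary, which is impossible. Two vertices in opposite quadrants span a rectangle containing $p$.
\end{proof}

The units $\theta_1=u\eps$ and $\theta_2=u(\eps-1)$ of $\OO_{a,b}$ are totally positive.

\begin{proposition}\label{prop:Upper}
Let $(L_0,Q_0)$ be a universal $\OO_K$-lattice. Then
$$
Q_0\perp\theta_1Q_0\perp\theta_2Q_0\perp\theta_1\theta_2Q_0
$$
is universal over $\OO_{a,b}$. In particular, $m(\OO_{a,b})\le4\,m(\OO_K)$.
\end{proposition}

\begin{proof}
Write $\OO=\OO_{a,b}$. Let $\sigma_1,\sigma_2$ extend $\tau_1$ and let $\sigma_3,\sigma_4$ extend $\tau_2$, with $\sigma_k(\eps)=\eps_k$. For $x\in\OO^+$ put
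$$
\lambda(x)=\Bigl(\log\frac{\sigma_1(x)}{\sigma_2(x)},\ \log\frac{\sigma_3(x)}{\sigma_4(x)}\Bigr).
$$
Then $\lambda(\theta_1^j\theta_2^k)=jv+kw$. The translates by $\Z v+\Z w$ of the triangles $\{0,v,w\}$ and $\{v,w,v+w\}$ cover the plane.

Let $x\in\OO^+$. By Lemma \ref{lem:Triangle}, there are monomials $\alpha,\beta$ in $\theta_1^{\pm1},\theta_2^{\pm1}$ such that
$$
\lambda(x)\in[\lambda(\alpha),\lambda(\beta)],\qquad \beta/\alpha\in\{\theta_1,\ \theta_2,\ \theta_2/\theta_1\}.
$$
Each of the pairs $(1,\eps)$, $(1,\eps-1)$ and $(\eps,\eps-1)$ is an $\OO_K$-basis of $\OO$. Hence so is $(\alpha,\beta)$, and we can write $x=g\alpha+h\beta$ with $g,h\in\OO_K$.

Under $(\sigma_1,\sigma_2)$, the elements $x,\alpha,\beta$ become vectors in the positive quadrant. The last two are independent, and the slope of the first lies between their slopes. Therefore $\tau_1(g),\tau_1(h)\ge0$. The same argument applies at $\tau_2$, so $Q_0$ represents both $g$ and $h$.

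Modulo squares of monomials, $\alpha$ and $\beta$ are two different members of $\{1,\theta_1,\theta_2,\theta_1\theta_2\}$. Thus $g\alpha$ and $h\beta$ are represented by two different summands, and their sum $x$ is represented.
\end{proof}

\section{Quadratic maps associated to universal lattices}\label{sect:Maps}

A quadratic map $q:M\to\Z^4$ is a quadruple of integer-valued quadratic forms on a free $\Z$-module $M$ of finite rank. We extend it to $M_\R=M\otimes\R$ and write
$$
B_q(v,w)=q(v+w)-q(v)-q(w).
$$

\subsection{Passing to the limit}

\begin{proposition}\label{prop:Limit}
Let $\OO_1,\OO_2,\dots$ be totally real quartic orders with $m(\OO_i)\le r$, and let $\sigma_{i,1},\dots,\sigma_{i,4}$ be the embeddings of $\OO_i$. Suppose that $a_{i,k}>0$ and that the lattices $\{(a_{i,k}\sigma_{i,k}(x))_k:x\in\OO_i\}$ lie in a compact set. After passing to a subsequence, there are group isomorphisms $\iota_i:\Z^4\to\OO_i$ and a single quadratic map $q:M\to\Z^4$ with the following properties.
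\begin{enumerate}
\item[(a)] The real linear forms $\ell_{i,k}=a_{i,k}\,\sigma_{i,k}\circ\iota_i$ converge to independent forms $\ell_1,\dots,\ell_4$.
\item[(b)] Each $\ell_{i,k}\circ q$ is positive semidefinite of rank at most $r$.
\item[(c)] Each $\ell_k\circ q$ is positive semidefinite, and their sum is positive definite.
\item[(d)] $q(M)$ contains every $x\in\Z^4$ with $\ell_k(x)>0$ for all $k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Compactness gives (a). Let $(L_i,Q_i)$ be universal of rank at most $r$, and put $q_i=\iota_i^{-1}\circ Q_i$. Choose an integral linear form $t=\sum t_k\ell_k$ with all $t_k>0$. For large $i$, the form $t$ is a combination of the $\ell_{i,k}$ with coefficients bounded below by a positive constant. So $t\circ q_i$ is positive definite on $L_i\otimes_\Z\R$, and $\ell_{i,k}\circ q_i\ll t\circ q_i$.

The $\Z$-rank of $L_i$ is at most $4r$. Along a subsequence it is constant, the first $R$ successive minima of $t\circ q_i$ are bounded, and the others tend to infinity. Let $M_i$ be the primitive sublattice spanned over $\Q$ by vectors attaining the first $R$ minima. It has a basis on which $t\circ q_i$ is bounded. By the Cauchy--Schwarz inequality, the coefficients of $q_i|_{M_i}$ in this basis are bounded integers. Along a further subsequence they are constant, and they define $q$.

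The form $\ell_{i,k}\circ q$ is pulled back from the definite real quadratic space defined by $a_{i,k}\sigma_{i,k}(Q_i)$, whose dimension is at most $r$. This proves (b). Taking limits, and recalling that $t\circ q$ is positive definite, we get (c).

Let $x$ be as in (d). For large $i$ the element $\iota_i(x)$ is totally positive, so $x=q_i(v_i)$ for some $v_i\in L_i$. The value $t(q_i(v_i))=t(x)$ is independent of $i$. Hence $v_i\in M_i$ for large $i$, and $x\in q(M)$.
\end{proof}

\subsection{The edges of the positive cone}

Let $q$ and independent forms $\ell_1,\dots,\ell_4$ satisfy (c) and (d). Let $e_j\in\R^4$ span the line on which $\ell_k$ vanishes for all $k\ne j$, and put
$$
W_j=\{w\in M_\R:\ B_q(w,M_\R)\subset\R e_j\}.
$$
Equivalently, $W_j$ is the radical of the semidefinite form $\sum_{k\ne j}\ell_k\circ q$. The spaces $W_j$ are mutually orthogonal for $B_q$, since $\R e_j\cap\R e_k=0$ for $j\neq k$. By (c) their sum is direct, and
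\begin{equation}\label{eq:Edge}
q(w)\in\R^\times e_j\qquad\text{for all nonzero }w\in W_j.
\end{equation}

\begin{proposition}\label{prop:Edge}
Each line $\R e_j$ contains a nonzero vector with algebraic coordinates, and $\dim W_j\ge3$.
\end{proposition}

\begin{proof}
Take $j=1$, and write $e=e_1$ and $W=W_1$. Choose $\rho$ so large that every translate of the set $\{0<\ell_k<\rho\text{ for all }k\}$ meets $\Z^4$. For large $T$, the set
$$
X_T=\{x\in\Z^4:\ 0<\ell_1(x)<T,\ \ 0<\ell_k(x)<\rho\text{ for }k\ne1\}
$$
then has $\gg T$ elements. It lies in $q(M)$ by (d). If $W$ were zero, the form $\sum_{k\neq1}\ell_k\circ q$ would be definite, and $\bigcup_TX_T$ would be finite. So $W\ne0$.

\emph{Algebraicity.} Choose a rational form $t=\sum t_k\ell_k$ with all $t_k>0$. Then $\langle\ ,\ \rangle=t\circ B_q$ is a rational inner product, and there are rational self-adjoint operators $A_1,\dots,A_4$ with
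$$
B_q(w,z)=(\langle A_1w,z\rangle,\dots,\langle A_4w,z\rangle).
$$
Scale $e=(c_1,\dots,c_4)$ so that $t(e)=1$. A vector $w$ lies in $W$ exactly when $B_q(w,z)=\langle w,z\rangle e$ for all $z$. Thus
$$
W=\{w:\ A_sw=c_sw\text{ for }s=1,\dots,4\}.
$$
So each $c_s$ is an eigenvalue of $A_s$. It follows that $E=\Q(c_1,\dots,c_4)$ is a totally real number field and that $W$ is defined over $E$.

\emph{Reduction to one form over $E$.} For an embedding $\tau:E\to\R$, the conjugate space $W^\tau$ is the joint eigenspace with eigenvalues $\tau(c_s)$. These spaces are mutually orthogonal, and $B_q(w,z)=\langle w,z\rangle\tau(e)$ for $w\in W^\tau$.

Let $\pi$ be the orthogonal projection onto $W$, which is defined over $E$. Every $v\in M$ has an orthogonal decomposition
$$
v=\sum_\tau\tau(\pi v)+v',
$$
where $v'\in M\otimes\Q$ has bounded denominator. Put $P(v)=\frac12\langle\pi v,\pi v\rangle\in E$. Then
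\begin{equation}\label{eq:Trace}
q(v)=\Tr_{E/\Q}(P(v)e)+q(v').
\end{equation}

Suppose that $q(v)\in X_T$. The form $\sum_{k\ne1}\ell_k\circ q$ is definite on $W^\perp$, so $v-\pi v$ is bounded independently of $T$. Hence $v'$ lies in a fixed finite set. Since also $t(q(v))\ll T$, we obtain
\begin{equation}\label{eq:Box}
0\le P(v)\ll T,\qquad 0\le\tau(P(v))\ll1\quad(\tau\ne\mathrm{id}).
\end{equation}
Choose an integer $c\ge1$ with $cP(M)\subset\OO_E$. By \eqref{eq:Trace}, the set
$$
Y_T=\{cP(v):\ v\in M,\ q(v)\in X_T\}
$$
has $\gg T$ elements.

\emph{A sieve.} Assume that $\dim W\le2$. Then $cP=gU^2+hV^2$, where $g,h\in E$ are totally positive and $U,V:M\to E$ are linear. We allow $V=0$. Let $\mathcal P$ be the set of primes of $E$ that are inert in $E(\sqrt{-gh})$. Remove from it the primes dividing $2$, those at which $g$ or $h$ is not a unit, and those at which $U$ or $V$ is not integral. No value of $cP$ has valuation one at a prime of $\mathcal P$.

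Let $S\subset\mathcal P$ be finite and put $\mathfrak n=\prod_{\mathfrak p\in S}\mathfrak p^2$. The difference of two distinct elements of $Y_T$ that are congruent modulo $\mathfrak n$ has norm at least $\Nm\mathfrak n$ in absolute value. By \eqref{eq:Box}, their distance as real numbers is $\gg\Nm\mathfrak n$. So each residue class contains $\ll T/\Nm\mathfrak n+1$ elements of $Y_T$. Counting the permitted classes gives
$$
\limsup_{T\to\infty}\frac{|Y_T|}T\ll\prod_{\mathfrak p\in S}\Bigl(1-\frac1{\Nm\mathfrak p}+\frac1{(\Nm\mathfrak p)^2}\Bigr),
$$
with an implied constant independent of $S$. The sum of $1/\Nm\mathfrak p$ over $\mathcal P$ diverges, so the product can be made arbitrarily small. This contradicts $|Y_T|\gg T$.
\end{proof}

\section{Proof of the main results}\label{sect:Proof}

\subsection{The case of a fixed quadratic subfield}

Throughout this subsection, $K$ is any real quadratic field, with $\OO_K=\Z[\omega]$. We suppose given infinitely many distinct orders $\OO_i\supset\OO_K$ of odd index in totally real quadratic extensions $F_i$ of $K$, all with $m(\OO_i)\le r$. Our aim is to bound $r$ from below.

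The discriminants $\Delta_i$ of these orders tend to infinity by Hermite's theorem. We write $x\mapsto\bar x$ for the conjugation of $F_i/K$. It preserves $\OO_i$, because $x+\bar x\in\OO_K$ for $x\in\OO_i$.

The first lemma confines small elements to the base field. This principle is also used in \cite{KY}.

\begin{lemma}\label{lem:Small}
Let $c\ge1$ be an integer. If $y_i\in c^{-1}\OO_i$ and the conjugates of the $y_i$ are uniformly bounded, then $y_i\in K$ for all large $i$.
\end{lemma}

\begin{proof}
If $y_i\notin K$, then $1,\omega,cy_i,c\omega y_i$ span a sublattice of $\OO_i$ of full rank and bounded covolume. This bounds $\Delta_i$.
\end{proof}

\begin{lemma}\label{lem:Sign}
If the elements $\alpha_i\in\OO_i$ are nonzero and have bounded norms, then $\alpha_i\bar\alpha_i$ is totally positive for all large $i$.
\end{lemma}

\begin{proof}
Suppose not. Pass to a subsequence and label the embeddings $\tau_1,\tau_2$ of $K$ so that $\tau_1(\alpha_i\bar\alpha_i)<0$ for all $i$. Let $\sigma_{i,1},\sigma_{i,2}$ extend $\tau_1$, and let $\sigma_{i,3},\sigma_{i,4}$ extend $\tau_2$. Put
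$$
a_{i,k}=\begin{cases}|\sigma_{i,k}(\alpha_i)|^{-1}&\text{if }k=1,3,\\
\Delta_i^{-1/4}|\sigma_{i,k}(\alpha_i)|^{-1}&\text{if }k=2,4.\end{cases}
$$
Let $\|x\|$ be the length of the vector $(a_{i,k}\sigma_{i,k}(x))_k$. For this norm, $\OO_i$ has covolume $|\Nm\alpha_i|^{-1}$. Moreover $\|\alpha_i\|\ll1$ and $\|\omega x\|\ll\|x\|$.

We claim that $\|x\|\gg1$ for nonzero $x\in\OO_i$. If $x=g\alpha_i$ with $g\in K$, then $g\Nm\alpha_i\in\OO_K$, and so $\|x\|\ge\max_k|\tau_k(g)|\gg1$. Otherwise $x,\omega x,\alpha_i,\omega\alpha_i$ are independent, and Hadamard's inequality gives $\|x\|^2\gg|\Nm\alpha_i|^{-1}\gg1$.

By Mahler's criterion, Proposition \ref{prop:Limit} applies. The vectors $\iota_i^{-1}(\alpha_i)$ and $\iota_i^{-1}(\omega\alpha_i)$ of $\Z^4$ are bounded. We may assume that they are constant, say $z$ and $z'$. Put $e=z'-\tau_2(\omega)z$ and $d=\tau_1(\omega)-\tau_2(\omega)\ne0$. Then
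\begin{equation}\label{eq:Signs}
(\ell_{i,1}(e),\ell_{i,2}(e),\ell_{i,3}(e),\ell_{i,4}(e))=\pm d\,(1,\ -\Delta_i^{-1/4},\ 0,\ 0).
\end{equation}
Letting $i\to\infty$ shows that $e$ spans $\R e_1$. By Proposition \ref{prop:Edge} and \eqref{eq:Edge}, some value $q(w)$ is a nonzero multiple of $e$. By \eqref{eq:Signs}, the numbers $\ell_{i,1}(q(w))$ and $\ell_{i,2}(q(w))$ have opposite signs. This contradicts Proposition \ref{prop:Limit}(b).
\end{proof}

To avoid repeated extraction of subsequences, fix a non-principal ultrafilter on the indices. The phrase ``for almost all $i$'' refers to it, and we identify sequences that agree for almost all $i$. Let $\Gamma$ be the set of sequences $(\alpha_i/\bar\alpha_i)_i$, where the $\alpha_i\in\OO_i$ are nonzero and have bounded norms. It is a group under multiplication.

\begin{lemma}\label{lem:Four}
The group $\Gamma/\Gamma^2$ has at least four elements.
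\end{lemma}

\begin{proof}
The units of $\OO_i$ of relative norm one form a group of rank two with torsion $\{\pm1\}$. Let $\mu_i,\nu_i$ be a basis modulo torsion, and let $\mu,\nu$ be the resulting sequences. Since $\mu/\bar\mu=\mu^2$ and $\nu/\bar\nu=\nu^2$, the group $H=\langle\mu^2,\nu^2\rangle\cong\Z^2$ lies in $\Gamma$. Put
$$
\tilde H=\{\gamma\in\Gamma:\ \gamma^{2^n}\in H\text{ for some }n\ge0\}.
$$
Then $\tilde H\cap\Gamma^2=\tilde H^2$. It is therefore enough to show that $\tilde H/H$ is finite, for then $\tilde H$ is finitely generated of rank two.

Suppose that $\tilde H/H$ is infinite. It is an abelian $2$-group. At most eight of its elements are killed by $2$, because $|H/H^2|=4$ and the kernel of squaring lies in $\{\pm1\}$. Hence it contains a subgroup $D\cong\Q_2/\Z_2$.

For $\gamma\in\tilde H$, the component $\gamma_i$ is a unit of $\OO_{F_i}$ of relative norm one for almost all $i$. If moreover $\gamma_i\in\OO_i$ for almost all $i$, then $\gamma\in\pm\langle\mu,\nu\rangle$. This accounts for only finitely many classes modulo $H$. So $D$ contains the class of some $\gamma=\alpha/\bar\alpha$ with $\gamma_i\notin\OO_i$ for almost all $i$.

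We have $\Nm(\alpha_i)\gamma_i\in\OO_i$, and the norms are bounded. There is thus a fixed prime $p$ with $\gamma_i\notin\OO_i\otimes\Z_p$ for almost all $i$. It is odd because $\OO_i$ has odd index. For almost all $i$, the image of $\gamma_i$ in the finite group
$$
G_i=(\OO_{F_i}\otimes\Z_p)^\times/(\OO_i\otimes\Z_p)^\times
$$
is nontrivial and of $2$-power order.

The group $(\OO_{F_i}\otimes\Z_p)^\times$ is the product of a pro-$p$ group and a group of order less than $p^4$. Hence, if $2^n>p^4$, every $2^n$-th power in $G_i$ has odd order. But $D$ is divisible, so the image of $\gamma_i$ is a $2^n$-th power for almost all $i$. This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:Lower}
One has $r\ge12$. If $K$ has narrow class number one, then $r\ge4\,m(\OO_K)$.
\end{proposition}

\begin{proof}
We suppress the index $i$. By Lemma \ref{lem:Four}, there are four sequences $\alpha_1,\dots,\alpha_4$ of nonzero elements of $\OO$, of bounded norm, whose quotients $\alpha_j/\bar\alpha_j$ are distinct in $\Gamma/\Gamma^2$. Multiplying $\alpha_j$ by an element of $K^\times$ does not change its quotient. By Lemma \ref{lem:Sign}, multiplication by one of four fixed elements of $\OO_K$ makes $\alpha_j$ totally positive for almost all $i$.

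Let $c$ be a common positive multiple of the resulting norms. Put $\mathfrak a=c^{-1}\OO_K$ and $s=3$. Then
\begin{equation}\label{eq:Ideal}
\alpha_j^{-1}\OO\cap K\subset\mathfrak a\qquad(1\le j\le 4).
\end{equation}
If $K$ has narrow class number one, we may replace $\alpha_j$ by a totally positive $\OO_K$-generator of $K\alpha_j\cap\OO$. The new norm divides the old one. In this case \eqref{eq:Ideal} holds with $\mathfrak a=\OO_K$, and we use this ideal together with $s=m(\OO_K)\ge3$. In either case, let $\mathcal A$ be the finite set given by Lemma \ref{lem:Test}. We shall prove that $r\ge4s$.

Let $(L,Q)$ be a universal $\OO$-lattice of rank at most $r$. For $g\in\mathcal A$ choose $v_{j,g}\in L$ with $Q(v_{j,g})=g\alpha_j$. Let $V_j$ be the $F$-span of the vectors $v_{j,g}$ with $g\in\mathcal A$.

The numbers $B(v_{j,g},v_{j,h})/\alpha_j$ lie in $c^{-1}\OO$ and have bounded conjugates by \eqref{eq:CS}. By Lemma \ref{lem:Small}, they lie in $K$ for almost all $i$. So the $\OO_K$-span of the $v_{j,g}$, with the form $Q/\alpha_j$, is an $\OO_K$-lattice. It has values in $\mathfrak a$ by \eqref{eq:Ideal}, and it represents $\mathcal A$. Its Gram matrix therefore has rank at least $s$, and $\dim_FV_j\ge s$.

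Now let $j\ne k$, and put $\beta=B(v_{j,g},v_{k,h})\in\OO$. Suppose that $\beta\ne0$ for almost all $i$. By \eqref{eq:CS}, the element $y=\beta^2/(\alpha_j\alpha_k)$ of $c^{-2}\OO$ has bounded conjugates. In particular, $\beta$ has bounded norm. By Lemma \ref{lem:Small}, $y\in K$ for almost all $i$. Hence
$$
\frac{\alpha_j}{\bar\alpha_j}\cdot\frac{\alpha_k}{\bar\alpha_k}=\Bigl(\frac\beta{\bar\beta}\Bigr)^2\in\Gamma^2,
$$
contrary to the choice of the $\alpha_j$.

So $V_1,\dots,V_4$ are mutually orthogonal for almost all $i$. Since $Q$ is definite, their sum is direct, and $r\ge4s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:Relative}]
Part (1) follows from Proposition \ref{prop:Lower}. For (2), take the orders $\OO_{a,b}$ with $u^a\equiv1\pmod 2$. By Lemma \ref{lem:Family}, they have odd index and lie in infinitely many non-isomorphic fields. Proposition \ref{prop:Upper} gives $m(\OO_{a,b})\le4\,m(\OO_K)$. By (1), equality holds with finitely many exceptions.
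\end{proof}

\subsection{The general quartic case}

\begin{proof}[Proof of Theorem \ref{theo:Quartic}]
For (2), take $K=\Q(\sqrt5)$ and let $Q_0$ be the sum of three squares, which is universal by \cite{Maass}. Proposition \ref{prop:Upper} shows that
\begin{equation}\label{eq:Form}
\sum_{k=1}^3\bigl(x_k^2+\theta_1y_k^2+\theta_2z_k^2+\theta_1\theta_2t_k^2\bigr)
\end{equation}
is universal over every $\OO_{a,b}$. Infinitely many fields occur, by Lemma \ref{lem:Family}.

For (1), suppose that $F_1,F_2,\dots$ are pairwise non-isomorphic totally real quartic fields with $m(\OO_{F_i})\le11$. By Proposition \ref{prop:Lower}, each quadratic field is contained in only finitely many $F_i$. Propositions \ref{prop:McMullen} and \ref{prop:Limit} give a subsequence and a quadratic map $q$ such that $\ell_{i,1}\circ q$ has rank at most $11$. By Proposition \ref{prop:Edge}, we may take $e_1,\dots,e_4$ to have coordinates in a fixed finite Galois extension $E$ of $\Q$.

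Since $E$ has only finitely many subfields, $\sigma_{i,1}(F_i)\cap E=\Q$ for large $i$. As $E$ is Galois, these two fields are then linearly disjoint. The number $a_{i,1}^{-1}\ell_{i,1}(e_j)$ is a nontrivial $E$-linear combination of a $\Q$-basis of $\sigma_{i,1}(F_i)$, so it is nonzero.

By \eqref{eq:Edge}, the form $\ell_{i,1}\circ q$ is therefore definite on each $W_j$. The four spaces $W_j$ are mutually orthogonal, and each has dimension at least three. So $\ell_{i,1}\circ q$ has rank at least $12$, a contradiction.
\end{proof}

\subsection{Maximal orders in the family}

We end with the case $K=\Q(\sqrt5)$ and $u=\frac{1+\sqrt5}2$. From \eqref{eq:Family} one computes
$$
\delta_{2,3}=3(71-37u),\qquad \delta_{2,4}=11(139-84u).
$$
The factors in parentheses have norms $5\cdot11\cdot19$ and $19\cdot31$ respectively. Since $3$ and $11$ are unramified in $K$, both discriminants generate squarefree ideals. So \eqref{eq:Form} is universal over the rings of integers of $F_{2,3}$ and $F_{2,4}$.

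No square of a prime ideal $\mathfrak p$ divides all the $\delta_{a,b}$. Indeed, if $u^a\equiv u^b\equiv1\pmod{\mathfrak p^2}$, then $\delta_{a,b}\equiv-3\pmod{\mathfrak p^2}$. This makes the hypothesis below plausible, but we do not prove it.

\begin{corollary}\label{cor:Maximal}
Assume that $\delta_{a,b}$ generates a squarefree ideal of $\Z[\frac{1+\sqrt5}2]$ for infinitely many pairs $(a,b)$. Then $12$ is the least integer $r$ such that infinitely many totally real quartic fields have a universal lattice of rank $r$ over the ring of integers.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:Family}, these pairs give the maximal orders of infinitely many fields, and \eqref{eq:Form} is universal over each of them. Smaller ranks are excluded by Theorem \ref{theo:Quartic}(1).
\end{proof}

\end{document}
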